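\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm, bottom=30mm, left=27mm, right=27mm]{geometry}
\usepackage{enumerate}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\exr}[2]{\ex(n,#1,\textnormal{rainbow-}#2)}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{The generalized rainbow Turán problem for pairs of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gowers and Janzer asked how many copies of $K_r$ there can be in a properly edge-coloured graph on $n$ vertices with no rainbow $K_s$, and singled out the case $(r,s)=(6,4)$. We show that the answer in that case is $n^{3-o(1)}$, using six points of the quaternionic projective plane. We also prove that the answer is $n^{s-1-o(1)}$ for $s\leq r\leq 2s-4$, but is $O(n^{s-2})$ as soon as $r\geq 2s-1$. For every $r\geq 2s-1$ for which the answer is not identically zero, we show that its exponent is $s-1-\Theta(\min\{r/s,(r\log r)^{1/3}\})$, with absolute implied constants.
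\end{abstract}

\section{Introduction}

An edge-colouring of a graph is \textit{proper} if every colour class is a matching, and a subgraph is \textit{rainbow} if no colour appears on it twice. A classical anti-Ramsey problem asks for the least integer $r_s$ such that every proper edge-colouring of $K_{r_s}$ contains a rainbow $K_s$. A greedy argument gives $r_s=O(s^3)$: each vertex outside a maximal rainbow clique sends to the clique an edge whose colour is already used inside it, and the vertex can be recovered from that colour and the other end of the edge. A construction of Babai \cite{babai} and a matching bound of Alon, Lefmann and Rödl \cite{alr} show that in fact
\begin{equation}\label{eq_rs}
r_s=\Theta(s^3/\log s).
\end{equation}

When $r<r_s$, a properly coloured graph with no rainbow $K_s$ can contain copies of $K_r$, and one would like to know how many. Write $\exr{H}{F}$ for the largest number of copies of $H$ in a properly edge-coloured graph with $n$ vertices and no rainbow $F$. This function is due to Gerbner, Mészáros, Methuku and Palmer \cite{gmmp}. It combines the rainbow Turán problem of Keevash, Mubayi, Sudakov and Verstraëte \cite{kmsv} with the generalized Turán problem of Alon and Shikhelman \cite{as}. For results about cycles, see \cite{janzer,bdhl}.

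For cliques the interesting range is $4\leq s\leq r<r_s$. Here the greedy argument gives $\exr{K_r}{K_s}=O(n^{s-1})$, since each $K_r$ is determined, up to boundedly many choices, by a maximal rainbow clique inside it. Gowers and Janzer \cite{gj} observed that the removal lemma improves this to $o(n^{s-1})$. By extending the construction of Ruzsa and Szemerédi \cite{rs} for the $(6,3)$-problem, they proved that the exponent $s-1$ is nevertheless correct for $r=s$ and $r=s+1$. For $(r,s)=(6,4)$ they showed that their general theorem cannot give the exponent $3$, and they obtained a lower bound of $n^{12/5-o(1)}$ instead. They left the following problem open.

\begin{question}[Gowers and Janzer \cite{gj}]\label{question_main}
How fast does $\exr{K_6}{K_4}$ grow? More generally, how fast does $\exr{K_r}{K_s}$ grow when $s<r<r_s$?
\end{question}

Our first result determines the exponent in the first part of the question. Since $r_4=7$, it completes the list of exponents for $s=4$.

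\begin{theorem}\label{theorem_K6}
We have $\exr{K_6}{K_4}\geq n^3e^{-O(\sqrt{\log n})}$, and therefore $\exr{K_6}{K_4}=n^{3-o(1)}$.
\end{theorem}

This might suggest that the exponent is $s-1$ whenever the function is non-zero. In fact the exponent drops by a whole unit when $r$ reaches about $2s$, which for large $s$ is a long way before $r_s$.

\begin{theorem}\label{theorem_threshold}
Let $s\geq 4$.
\begin{enumerate}[(i)]
\item If $s\leq r\leq 2s-4$, then $\exr{K_r}{K_s}=n^{s-1-o(1)}$. The same holds if $r=2s-3$ and $s\not\equiv 0\pmod 3$, and if $r=2s-2$ and $s\equiv 1\pmod 3$.
\item If $r\geq 2s-1$, then $\exr{K_r}{K_s}=O(n^{s-2})$. If in addition $r\leq 3s-12$, then $\exr{K_r}{K_s}=n^{s-2-o(1)}$.
\end{enumerate}
\end{theorem}

Thus, for $r\geq s$ and $s\equiv 1\pmod 3$, the exponent is $s-1$ if and only if $r\leq 2s-2$. Our main general result covers all larger $r$ at once. It determines, up to an absolute constant factor, how far the exponent falls below $s-1$.

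\begin{theorem}\label{theorem_general}
There are absolute constants $0<c<C$ with the following property. Let $s\geq 4$ and $2s-1\leq r<r_s$, and let
\[\Delta=\min\left\{r/s,\ (r\log r)^{1/3}\right\}.\]
Then for all sufficiently large $n$ we have
\[n^{s-1-C\Delta}\leq \exr{K_r}{K_s}\leq n^{s-1-c\Delta}.\]
\end{theorem}

So the loss in the exponent grows linearly in $r$ until $r$ is about $s^{3/2}\sqrt{\log s}$, and grows like $(r\log r)^{1/3}$ from then on. By \eqref{eq_rs}, the exponent is $(1-o(1))s$ as $s\to\infty$ precisely when $r=o(r_s)$.

These results stop short of a complete answer to Question \ref{question_main}. We do not find the best constants in Theorem \ref{theorem_general} or the true size of the factors $n^{o(1)}$. Also, when $s\not\equiv 1\pmod 3$ there are one or two values of $r$ that Theorem \ref{theorem_threshold} does not decide.

All our lower bounds come from the next theorem. It is modelled on \cite[Theorem 1.5]{gj}, in which vertices and colours are represented by real vectors and the coefficients are real numbers. The new feature is that the coefficients are matrices, so they need not commute.

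\begin{theorem}\label{theorem_matrix}
Let $s\geq 4$, and let $H$ be a properly edge-coloured graph with no rainbow $K_s$. Let $P_v$ $(v\in V(H))$ be rational $k\times m$ matrices whose rows together span $\QQ^m$. Suppose that each colour $\kappa$ can be assigned a $k\times m$ matrix $Z_\kappa$ in such a way that every edge $uv$ of colour $\kappa$ satisfies
\[Z_\kappa=A_{\kappa,u}P_u+A_{\kappa,v}P_v\]
for some invertible rational $k\times k$ matrices $A_{\kappa,u}$ and $A_{\kappa,v}$. Then
\[\exr{H}{K_s}\geq n^{m/k}e^{-O(\sqrt{\log n})}.\]
\end{theorem}

It is well known in matroid theory that matrices and skew fields can represent configurations that fields cannot (see \cite{sa,pvz}). Theorem \ref{theorem_K6} rests on an example of a similar kind: the configuration it needs exists over the quaternions, but over no field of characteristic zero.

\section{The idea of the proofs, and two preliminary lemmas}\label{sec_idea}

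Fix a proper edge-colouring of the complete graph on a finite set $V$. Call a set of four vertices \textit{bad} if it contains two edges of the same colour. Two such edges must be disjoint, so a set of vertices induces a rainbow clique if and only if it has no bad subset. In that case we simply call the set rainbow. Note that any three vertices $x,y,z$ lie in at most three bad sets, because the fourth vertex must be joined to one of $x,y,z$ by the colour of the opposite edge.

It is useful to think of a bad set as a linear dependence, in which any three vertices determine the fourth. Call $F\subseteq V$ \textit{closed} if no bad set has exactly three vertices in $F$. An intersection of closed sets is closed, so each $X\subseteq V$ lies in a smallest closed set $\cl{X}$. We say that $X$ \textit{spans} $Y$ if $Y\subseteq\cl{X}$, and we define the \textit{rank} $\rho(Y)$ to be the least size of a subset of $V$ that spans $Y$. The following lemma is a special case of \cite[Proposition 5.1]{gj}, and we recall its short proof.

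\begin{lemma}\label{lemma_spanning}
If every proper edge-colouring of $K_r$ with no rainbow $K_s$ has $\rho(V)\leq m$, then $\exr{K_r}{K_s}=O(n^m)$.
\end{lemma}
\begin{proof}
Let $G$ be properly coloured, with $n$ vertices and no rainbow $K_s$. Each embedding of $K_r$ into $G$ induces a colouring of $K_r$, and up to renaming the colours there are boundedly many possibilities for it. Consider two embeddings that induce the same one. If they agree on three vertices of a bad set, then they agree on the fourth, since $G$ is properly coloured. So the set on which they agree is closed. Hence an embedding that induces a given colouring is determined by its restriction to a spanning set of size at most $m$.
\end{proof}

Let $\sigma$ be the largest size of a rainbow set. A maximal rainbow set spans $V$, so the \textit{defect}
\[D=\sigma-\rho(V)\]
is non-negative. For our upper bounds we need to show that $D$ is large when $|V|$ is large. The next lemma allows us to do this locally, by finding a single rainbow set that is much larger than its rank.

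\begin{lemma}\label{lemma_local}
Every rainbow set $Y$ satisfies $|Y|\leq\rho(Y)+D$.
\end{lemma}
\begin{proof}
Extend $Y$ to a maximal rainbow set $Y'$, and let $X$ be a set of size $\rho(Y)$ that spans $Y$. Then $X\cup(Y'\setminus Y)$ spans $Y'$, and therefore spans $V$. Thus $\rho(V)\leq\rho(Y)+\sigma-|Y|$.
\end{proof}

If the colouring really came from linear algebra, then we could choose a basis and study the supports of the other vectors. In general there is no such structure, and $\rho$ need not be the rank function of a matroid. However, we shall see in Section \ref{sec_upper} that after setting aside $O(D)$ vertices we can define supports that have the properties we need.

For the lower bounds we go in the opposite direction, and start with a colouring whose bad sets are genuine linear dependences. We take a union of many copies of this configuration. The danger is that edges from different copies will combine to form a rainbow clique. Following Gowers and Janzer, we prevent this by prescribing all inner products. Each inner product involves at most two vertices, so it keeps its value in any clique of the union, and the inner products of a family of real vectors determine the linear relations among them.

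\section{A construction with matrix coefficients}\label{sec_construction}

In this section we prove Theorem \ref{theorem_matrix}. Gowers and Janzer work with random points on a sphere. It is more convenient here to use lattice points and the pigeonhole principle, as Behrend did \cite{behrend}, since all the identities are then exact.

\begin{proof}[Proof of Theorem \ref{theorem_matrix}]
Multiplying all the $P_v$ and $Z_\kappa$ by a common denominator, we may assume that each $P_v$ has integer entries. Let $d$ and $N$ be positive integers, to be chosen later. If $W$ is an $m\times d$ matrix with entries in $\{1,\dots,N\}$, then the entries of $WW^T$ lie in $\{1,\dots,dN^2\}$. So there is a matrix $\Gamma$ such that the set $\mathcal W$ of those $W$ with $WW^T=\Gamma$ satisfies
\begin{equation}\label{eq_pigeonhole}
|\mathcal W|\geq N^{md}/(dN^2)^{m^2}.
\end{equation}

Define a graph $G$ whose vertices are the pairs $(v,P_vW)$ with $v\in V(H)$ and $W\in\mathcal W$. For each $W\in\mathcal W$ and each edge $uv$ of $H$, join $(u,P_uW)$ to $(v,P_vW)$. If $uv$ has colour $\kappa$ in $H$, then give an edge of $G$ between $(u,X)$ and $(v,Y)$ the colour
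\[(\kappa,\ A_{\kappa,u}X+A_{\kappa,v}Y).\]

\textbf{Claim 1.} This colouring of $G$ is proper.

\textbf{Proof.} Suppose that we know one end $(u,X)$ of an edge, and also its colour. Since $H$ is properly coloured, $u$ and $\kappa$ determine $v$. Since $A_{\kappa,v}$ is invertible, the second component of the colour then determines $Y$.\hfill$\square$\medskip

\textbf{Claim 2.} No copy of $K_s$ in $G$ is rainbow.

\textbf{Proof.} Let $(v_1,X_1),\dots,(v_s,X_s)$ form a clique. Then $v_1,\dots,v_s$ form a $K_s$ in $H$, so after relabelling we may assume that $v_1v_2$ and $v_3v_4$ have the same colour $\kappa$. Put $M_i=A_{\kappa,v_i}$ for $i=1,2$ and $M_i=-A_{\kappa,v_i}$ for $i=3,4$. Then $\sum_{i=1}^4M_iP_{v_i}=Z_\kappa-Z_\kappa=0$.

For any $i$ and $j$, equal or not, there is some $W\in\mathcal W$ with $X_i=P_{v_i}W$ and $X_j=P_{v_j}W$. Therefore $X_iX_j^T=P_{v_i}\Gamma P_{v_j}^T$. It follows that the matrix $E=\sum_{i=1}^4M_iX_i$ satisfies
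\[EE^T=\sum_{i,j=1}^4M_iP_{v_i}\Gamma P_{v_j}^TM_j^T=\Big(\sum_{i=1}^4M_iP_{v_i}\Big)\Gamma\Big(\sum_{j=1}^4M_jP_{v_j}\Big)^T=0.\]
As $E$ is real, this gives $E=0$. In other words, the edges $(v_1,X_1)(v_2,X_2)$ and $(v_3,X_3)(v_4,X_4)$ have the same colour.\hfill$\square$\medskip

\textbf{Claim 3.} For suitable $d$ and $N$, the graph $G$ has at most $n$ vertices and at least $n^{m/k}e^{-O(\sqrt{\log n})}$ copies of $H$.

\textbf{Proof.} Each $W\in\mathcal W$ gives a copy of $H$. These copies are distinct, because the rows of the $P_v$ span $\QQ^m$ and so the matrices $P_vW$ determine $W$. There is a constant $L\geq 1$, depending only on the $P_v$, such that each entry of $P_vW$ takes at most $LN$ values. Writing $h=|V(H)|$, we see that $G$ has at most $h(LN)^{kd}$ vertices. This is at most $n$ if we take
\[d=\big\lceil\sqrt{\log n}\,\big\rceil\qquad\text{and}\qquad N=\big\lfloor (n/h)^{1/(kd)}/L\big\rfloor.\]
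For large $n$ we then have $N^{md}\geq (n/h)^{m/k}(2L)^{-md}$ and $dN^2=e^{O(\sqrt{\log n})}$, so the claim follows from \eqref{eq_pigeonhole}.\hfill$\square$\medskip

Adding isolated vertices to $G$ completes the proof.
\end{proof}

Two remarks will be useful when we apply the theorem. First, a colour that is used on just one edge $uv$ imposes no condition, as we can take $Z_\kappa=P_u+P_v$. Secondly, the proof allows $Z_\kappa$ to be zero and allows different vertices to have the same matrix $P_v$.

\section{Colourings with small defect}\label{sec_upper}

Our upper bounds will follow from Lemma \ref{lemma_spanning} and the next result, which is a statement about a single colouring of $K_r$.

\begin{theorem}\label{theorem_defect}
Consider a proper edge-colouring of $K_r$ with defect $D$ in which the largest rainbow set has size $\sigma$.
\begin{enumerate}[(i)]
\item If $D=0$, then $r\leq 2\sigma$.
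\item In general, $r\leq (126D+13)\sigma+r_{56D+1}$.
\end{enumerate}
\end{theorem}

Fix such a colouring for the rest of the section. We begin by choosing the vertices that are to be set aside. Let $R$ be a rainbow set for which the quantity
\[\Phi(R)=12|R|-13\rho(R)\]
is as large as possible. (The number $12$ is there because we shall need to handle four supports of size three.)

\begin{lemma}\label{lemma_core}
We have $|R|\leq 13D$. Furthermore, let $Y$ be a set of at most $12$ vertices, disjoint from $R$, such that $R\cup Y$ is rainbow. Then every set $Z$ with $Y\subseteq\cl{R\cup Z}$ has $|Z|\geq|Y|$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma_local} we have $0=\Phi(\emptyset)\leq\Phi(R)\leq 12|R|-13(|R|-D)$, which gives the first statement. If the second failed, then we would have $\rho(R\cup Y)\leq\rho(R)+|Y|-1$. That would give $\Phi(R\cup Y)\geq\Phi(R)-|Y|+13>\Phi(R)$, contrary to the choice of $R$.
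\end{proof}

Extend $R$ to a maximal rainbow set $R\cup B$, with $B$ disjoint from $R$. The set $B$ will play the role of a basis. Call the vertices outside $R\cup B$ \textit{outer}. For each outer vertex $v$, fix a bad set consisting of $v$ and three vertices of $R\cup B$, and define the \textit{support} $S_v$ to be the intersection of this bad set with $B$. We also put $S_v=\{v\}$ for $v\in B$, and $S_v=\emptyset$ for $v\in R$. Then for every vertex $v$ we have $|S_v|\leq 3$ and
\begin{equation}\label{eq_support}
v\in\cl{R\cup S_v},\qquad x\in\cl{R\cup(S_v\setminus\{x\})\cup\{v\}}\quad\text{for all }x\in S_v.
\end{equation}

In a linear dependence, a coordinate that appears once must appear again in order to be cancelled. The key point is that our supports behave in the same way.

\begin{lemma}\label{lemma_cancel}
If $\{v_1,v_2,v_3,v_4\}$ is bad, then no element of $B$ belongs to $S_{v_i}$ for exactly one $i$.
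\end{lemma}
\begin{proof}
Suppose that $x$ belongs to $S_{v_1}$ and to none of the other three supports. Let $Y$ be the union of the four supports, and let $Z=Y\setminus\{x\}$. By \eqref{eq_support}, the closed set $\cl{R\cup Z}$ contains $v_2,v_3,v_4$. Hence it contains $v_1$, and then, by \eqref{eq_support} again, it contains $x$. But $Y\subseteq B$ and $|Y|\leq 12$, so this contradicts Lemma \ref{lemma_core}.
\end{proof}

\begin{lemma}\label{lemma_exchange}
Let $v$ and $w$ be distinct outer vertices, and let $x\in S_v\cap S_w$. Then there is a bad set $\{v,w,y,z\}$ such that $y,z\in(R\cup S_v\cup S_w)\setminus\{x\}$ and $S_v\triangle S_w\subseteq\{y,z\}$.
\end{lemma}
\begin{proof}
Let $Z=S_v\cup S_w$ and $Y=(Z\setminus\{x\})\cup\{v,w\}$. Then $Y\subseteq\cl{R\cup Z}$ and $|Z|<|Y|\leq 6$, so by Lemma \ref{lemma_core} there is a bad set $Q\subseteq R\cup Y$. Since $R\cup B$ is rainbow, $Q$ contains $v$ or $w$. These are the only vertices of $R\cup Y$ whose supports contain $x$, so by Lemma \ref{lemma_cancel} it contains both. Let $y$ and $z$ be its other two vertices. By the same lemma, $S_v\triangle S_w\subseteq S_y\cup S_z\subseteq\{y,z\}$.
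\end{proof}

In particular, two different supports of size three meet in $0$ or $2$ elements. Their characteristic vectors are therefore orthonormal over $\FF_2$, and hence linearly independent. (This is Berlekamp's `Oddtown' argument \cite{berlekamp}.) We conclude that
\begin{equation}\label{eq_oddtown}
\text{any set $B'\subseteq B$ contains at most $|B'|$ different supports of size three.}
\end{equation}
This is already enough for the case of zero defect.

\begin{proof}[Proof of Theorem \ref{theorem_defect}(i)]
If $D=0$ then $R=\emptyset$, so every outer vertex has a support of size three. Call a support \textit{repeated} if it is shared by at least two outer vertices. No support is shared by more than three, since three vertices lie in at most three bad sets.

We claim that a repeated support $S=S_v=S_w$ is disjoint from every other support of an outer vertex. If not, then we can write $S=\{x_1,x_2,x_3\}$ and find an outer vertex $u$ with $S_u=\{x_1,x_2,x_4\}$, where $x_4\notin S$. Lemma \ref{lemma_exchange} shows that the four sets
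\[\{u,v,x_3,x_4\},\qquad\{u,w,x_3,x_4\},\qquad\{v,w,x_1,x_3\},\qquad\{v,w,x_2,x_3\}\]
are bad. Using them in this order, we find that $\cl{\{u,x_3,x_4\}}$ contains $v$, $w$, $x_1$ and $x_2$. So three vertices span the rainbow set $\{x_1,x_2,x_3,x_4\}$, which contradicts Lemma \ref{lemma_local}.

Suppose that there are $q$ repeated supports. They cover $3q$ elements of $B$ and account for at most $3q$ outer vertices. The remaining outer vertices have distinct supports, which lie in the other $|B|-3q$ elements of $B$. By \eqref{eq_oddtown}, there are at most $|B|$ outer vertices in all. Thus $r\leq 2|B|\leq 2\sigma$.
\end{proof}

For the general case we need two more facts. The first is that there are only linearly many supports.

\begin{lemma}\label{lemma_fewsupports}
There are at most $3|B|$ different non-empty supports.
\end{lemma}
\begin{proof}
There are at most $|B|$ supports of size one, and by \eqref{eq_oddtown} at most $|B|$ of size three. The supports of size two form a graph on $B$. We shall show that this graph has no path with three edges. Its components are then stars and triangles, so it has at most $|B|$ edges.

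Suppose that $S_u=\{x_1,x_2\}$, $S_v=\{x_2,x_3\}$ and $S_w=\{x_3,x_4\}$, where the $x_i$ are distinct. The set $Y=\{x_1,u,v,w,x_4\}$ has five elements and lies in $\cl{R\cup\{x_1,x_2,x_3,x_4\}}$. By Lemma \ref{lemma_core} there is a bad set $Q\subseteq R\cup Y$, and it meets $Y$ because $R$ is rainbow. Any two consecutive terms of the sequence $x_1,u,v,w,x_4$ have an element of their supports in common that lies in the support of no other vertex of $R\cup Y$. By Lemma \ref{lemma_cancel}, $Q$ contains both of these terms or neither. It follows that $Q$ contains all five elements of $Y$, which is impossible.
\end{proof}

The second fact is that the supports shared by many vertices are confined to a small part of $B$. Let $t=14D+1$, and call a non-empty set \textit{popular} if it is the support of at least $3t+2$ outer vertices.

\begin{lemma}\label{lemma_popular}
The union $U$ of the popular sets has size at most $42D$.
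\end{lemma}
\begin{proof}
Take a minimal family of popular sets with union $U$. It is enough to show that this family has at most $t-1$ members, so suppose that $T_1,\dots,T_t$ are distinct members of it. By minimality, each $T_i$ has an element $x_i$ that lies in none of the others. Let $Z=T_1\cup\dots\cup T_t$ and $Z'=Z\setminus\{x_1,\dots,x_t\}$.

For $i=1,\dots,t$ in turn, choose distinct outer vertices $v_i,w_i$ with support $T_i$ in such a way that none of the sets
\begin{equation}\label{eq_avoid}
\{v_i,w_i\}\cup(T_i\setminus\{x_i\}),\qquad\{v_i,w_i,v_j,w_j\}\quad(j<i)
\end{equation}
is bad. This is possible: once $v_i$ has been chosen, each of these $i$ conditions excludes at most three of the at least $3t+1$ candidates for $w_i$.

We claim that $Y=Z'\cup\{v_1,w_1,\dots,v_t,w_t\}$ is rainbow. Suppose that $Q\subseteq Y$ is bad. The only vertices of $Y$ whose supports contain $x_i$ are $v_i$ and $w_i$, so by Lemma \ref{lemma_cancel}, $Q$ contains both of them or neither. Also, $Q\not\subseteq Z'$, because $B$ is rainbow. So $Q$ consists either of two of the chosen pairs, or of one pair $v_i,w_i$ and two elements of $Z'$. In the second case, Lemma \ref{lemma_cancel} shows that both these elements lie in $T_i$. In either case $Q$ is one of the sets in \eqref{eq_avoid}, which is a contradiction.

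Now $|Y|=|Z|+t$, and $R\cup Z$ spans $Y$ by \eqref{eq_support}. Lemma \ref{lemma_local} therefore gives $t\leq|R|+D\leq 14D$, contrary to the definition of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_defect}(ii)]
Let $F=\cl{R\cup U}$. By Lemmas \ref{lemma_core} and \ref{lemma_popular}, every subset of $F$ has rank at most $55D$. By Lemma \ref{lemma_local}, $F$ has no rainbow subset of size $56D+1$, and so $|F|<r_{56D+1}$.

By \eqref{eq_support}, a vertex outside $F$ either lies in $B$ or is an outer vertex whose support is non-empty and not popular. Using Lemma \ref{lemma_fewsupports}, we see that the number of such vertices is at most
\[|B|+3|B|(3t+1)=(126D+13)|B|\leq(126D+13)\sigma.\qedhere\]
\end{proof}

\section{Applications to pairs of cliques}\label{sec_applications}

We now deduce Theorems \ref{theorem_K6}, \ref{theorem_threshold} and \ref{theorem_general}. Recall that the bound $O(n^{s-1})$ always holds, by Lemma \ref{lemma_spanning}.

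\subsection{Six points in the quaternionic plane}\label{subsec_K6}

Colour $K_6$ with the five perfect matchings
\[12|34|56,\qquad 13|25|46,\qquad 14|26|35,\qquad 15|24|36,\qquad 16|23|45.\]
There is no rainbow $K_4$, since the complement of any four vertices is an edge, and the other two edges of its colour lie inside those four vertices. We would like to find six points in general position in a projective plane such that the three lines of each colour are concurrent. We may take the points to be
\begin{gather*}
p_1=(1,0,0),\qquad p_2=(0,1,0),\qquad p_3=(0,0,1),\\
p_4=(1,1,1),\qquad p_5=(\alpha,\beta,1),\qquad p_6=(\gamma,\delta,1).
\end{gather*}
With scalars acting on the left, the five concurrences amount to the equations
\begin{gather*}
\alpha+\delta=\beta+\gamma,\qquad \alpha=\beta\gamma,\qquad\delta=\gamma\beta,\\
\gamma-1=(\delta-1)(1-\alpha),\qquad\beta-1=(1-\alpha)(\delta-1).
\end{gather*}
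If the scalars commute, then $\alpha=\delta$ and $\beta=\gamma$, so $2\alpha=2\beta$. This forces $p_5=p_6$ unless the characteristic is $2$, which explains the obstruction found in \cite{gj}. In characteristic $2$ the classical hyperoval in the plane over $\FF_4$ is a solution, but it is of no use to us, since Claim 2 in Section \ref{sec_construction} depends on positivity. However, the equations also have a solution in the quaternions.

\begin{proof}[Proof of Theorem \ref{theorem_K6}]
Define $p_1,\dots,p_6$ as above, with
\[\alpha=\frac{1+\qi+\qj-\qk}{2},\quad\beta=\frac{1+\qi+\qj+\qk}{2},\quad\gamma=\frac{1+\qi-\qj-\qk}{2},\quad\delta=\frac{1+\qi-\qj+\qk}{2}.\]
Each of these four quaternions $q$ has norm $1$ and real part $1/2$, so $q^{-1}=1-q$ and $q^2-q+1=0$. Direct calculation gives
\[\beta\gamma=\alpha,\qquad\gamma\beta=\delta,\qquad\alpha\beta=\delta\gamma=\qi=\alpha+\delta-1,\qquad\alpha-\gamma=\beta-\delta=\qj.\]
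From these identities we obtain the following relations, one line for each colour.
\begin{alignat*}{3}
(1,1,0)&=p_1+p_2&&=-p_3+p_4&&=-\qj p_5+\qj p_6,\\
(\alpha,0,1)&=\alpha p_1+p_3&&=-\beta p_2+p_5&&=(1-\delta)p_4+\delta p_6,\\
(\gamma,1,1)&=(\gamma-1)p_1+p_4&&=(1-\delta)p_2+p_6&&=\beta p_3+(1-\beta)p_5,\\
(1,\beta,1)&=(1-\alpha)p_1+p_5&&=(\beta-1)p_2+p_4&&=\gamma p_3+(1-\gamma)p_6,\\
(0,\delta,1)&=-\gamma p_1+p_6&&=\delta p_2+p_3&&=(1-\alpha)p_4+\alpha p_5.
\end{alignat*}
All the coefficients here are non-zero.

Now replace each quaternion $q$ by the rational $4\times 4$ matrix of the map $x\mapsto qx$ in the basis $1,\qi,\qj,\qk$. This replacement respects sums and products, and it takes non-zero quaternions to invertible matrices. Each $p_v$ becomes a $4\times 12$ matrix $P_v$, and the rows of $P_1,P_2,P_3$ form the standard basis of $\QQ^{12}$. So Theorem \ref{theorem_matrix} applies with $k=4$ and $m=12$.
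\end{proof}

\subsection{The threshold near $r=2s$}

In each of the colourings below, every edge whose colour is not specified receives a new colour of its own. As we remarked in Section \ref{sec_construction}, such edges can be ignored when we check the hypotheses of Theorem \ref{theorem_matrix}.

We shall twice use the following observation. Suppose that the vertices are split into $p$ parts, and that a total of at most $\ell$ colours is used inside the parts. If a rainbow set meets the parts in $n_1,\dots,n_p$ vertices, then its size is
\begin{equation}\label{eq_parts}
\sum_{a=1}^pn_a\leq\sum_{a=1}^p\left(1+\binom{n_a}{2}\right)\leq p+\ell.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem_threshold}]
(i) First let $s\leq r\leq 2s-4$. (In this range the theorem of Gowers and Janzer could be used in place of Theorem \ref{theorem_matrix}.) Let $p=r-s+2$, so that $p\leq s-2$ and $r=2p+(s-2-p)$. Give the same colour to $p$ disjoint edges of $K_r$. A rainbow set contains at most one of these edges, so it has at most $r-(p-1)=s-1$ vertices. Let $e_0,\dots,e_{s-2}$ be a basis of $\QQ^{s-1}$. Assign $e_a$ and $e_0-e_a$ to the ends of the $a$th edge for $a=1,\dots,p$, and assign $e_{p+1},\dots,e_{s-2}$ to the remaining vertices. Then Theorem \ref{theorem_matrix} applies with $k=1$, $m=s-1$ and $Z_\kappa=e_0$ for the repeated colour.

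Next write $s-1=3a+b$, and suppose that $b\in\{0,1\}$. Take $a$ disjoint copies of the coloured $K_6$ from Subsection \ref{subsec_K6}, together with $b$ further vertices. This gives a colouring of $K_{6a+b}$ in which every rainbow set has at most $3a+b=s-1$ vertices. Use a separate block of $12$ coordinates for the matrices of each copy of $K_6$. If there is a further vertex, give it the identity matrix on a separate block of $4$ coordinates. Theorem \ref{theorem_matrix} then applies with $k=4$ and $m=4(s-1)$. This deals with $r=2s-2$ when $s\equiv 1\pmod 3$, and with $r=2s-3$ when $s\equiv 2\pmod 3$. For $r=2s-3$ and $s\equiv 1\pmod 3$, delete the vertex $6$ from one copy of $K_6$, which does not change the span of the rows.

(ii) Let $r\geq 2s-1$. A proper colouring of $K_r$ with no rainbow $K_s$ has $r>2\sigma$, so its defect is at least $1$ by Theorem \ref{theorem_defect}(i). Hence $\rho(V)\leq s-2$, and Lemma \ref{lemma_spanning} gives the upper bound.

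For the lower bound, let $p=s-4$ and take the vertex set $\{1,\dots,p\}\times\{0,1,2\}$. Give the edge between $(a,y)$ and $(a,y')$ the colour $\{y,y'\}$. By \eqref{eq_parts}, a rainbow set has at most $p+3=s-1$ vertices. Let $e_1,\dots,e_p,f_1,f_2$ be a basis of $\QQ^{s-2}$ and let $f_0=0$. Assign $e_a+f_y$ to the vertex $(a,y)$, and assign $f_{y'}-f_y$ to the colour $\{y,y'\}$, where $y<y'$. If $s-2\leq r\leq 3s-12$, then we can keep exactly $r$ vertices whose vectors span $\QQ^{s-2}$, and Theorem \ref{theorem_matrix} gives the bound $n^{s-2-o(1)}$.
\end{proof}

\subsection{Larger cliques}

The two terms in Theorem \ref{theorem_defect}(ii) correspond to two kinds of extremal colouring. One has many small parts that share their colours, and the other has a single large part.

\begin{proof}[Proof of Theorem \ref{theorem_general}]
In this proof, all implied constants in estimates that do not involve $n$ are absolute. Note that $\Delta\geq 1$.

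For the upper bound, take a proper colouring of $K_r$ with no rainbow $K_s$. As above, its defect $D$ is at least $1$. By Theorem \ref{theorem_defect}(ii) and \eqref{eq_rs},
\[r\leq 139Ds+O\big(D^3/\log(D+1)\big).\]
One of the two terms on the right is at least $r/2$. If it is the first, then $D=\Omega(r/s)$. If it is the second, then $D^3=\Omega(r\log(D+1))$. This gives $D=\Omega(r^{1/3})$, so $\log(D+1)=\Omega(\log r)$, and hence $D=\Omega((r\log r)^{1/3})$. In both cases $\rho(V)\leq s-1-D\leq s-1-\Omega(\Delta)$, and the upper bound follows from Lemma \ref{lemma_spanning}.

For the lower bound, suppose that the vertices of $K_r$ are split into $p$ non-empty parts. Suppose also that we have a proper colouring with no rainbow $K_s$ in which each edge between different parts has a colour of its own. Assign the $a$th standard basis vector of $\QQ^p$ to every vertex of the $a$th part, and let $Z_\kappa=0$ for every colour used inside the parts. Then Theorem \ref{theorem_matrix} gives $\exr{K_r}{K_s}\geq n^{p-o(1)}$. We shall choose the parts in two ways.

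First let $\ell=\lceil 4r/s\rceil$ and $p=s-1-\ell$. If $p\geq s/4$, then $p\leq r\leq p\ell$, so we can take $p$ non-empty parts of size at most $\ell$. Colour each part properly, using the same $\ell$ colours for all of them. By \eqref{eq_parts} there is no rainbow $K_s$, so we obtain the bound $n^{s-1-\ell-o(1)}$. If instead $p<s/4$, then $\ell>s/2$, and we use only the fact that a single copy of $K_r$ is possible, since $r<r_s$. In both cases, for large $n$ we have
\[\exr{K_r}{K_s}\geq n^{s-1-2\ell}=n^{s-1-O(r/s)}.\]

Secondly, let $g$ be the least integer such that $r<r_{g+1}$. Then $g\leq s-1$, and $g=O((r\log r)^{1/3})$ by \eqref{eq_rs}. Let $p=s-g$. Take $p-1$ parts of size one, and colour the remaining part properly with no rainbow $K_{g+1}$. A rainbow set then has at most $p-1+g=s-1$ vertices, so for large $n$ we have
\[\exr{K_r}{K_s}\geq n^{s-1-g}=n^{s-1-O((r\log r)^{1/3})}.\]
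The better of these two estimates is the required lower bound.
\end{proof}

The smallest pair left undecided by Theorem \ref{theorem_threshold} is $(r,s)=(8,5)$. Colour the edge $uv$ of the complete graph on $\FF_2^3$ by $u+v$. There are only seven colours, so no $K_5$ is rainbow, and the rank is $4$ because affine planes are closed. Hence Lemma \ref{lemma_spanning} cannot lower the exponent below $4$. On the other hand, the natural representation of this colouring is in characteristic $2$, where the argument of Section \ref{sec_construction} is not available. We do not know whether $\exr{K_8}{K_5}=n^{4-o(1)}$.

\end{document}
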